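# Complete Control and Detection of Spin Correlations with Two Global Superexchange Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two parallel exchange operations of an optical superlattice suffice to control and to detect spin correlations of arbitrary order and range. On an open chain whose length $L\ge 8$ is a multiple of four, they convert the array of singlet dimers exactly into any state of the same total spin and mirror parity. The mean singlet fraction recorded after further pulses determines such a state completely. If four dimers are set aside, any few-spin gate that respects the two symmetries takes $O(L)$ pulses, which is optimal. Any symmetric few-spin observable then follows from two sequences of this length. No field gradient, spin rotation or site resolution is used. In particular, global exchange pulses and singlet counting are universal for quantum computation.

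---

Magnetic phases of ultracold atoms are identified by their spin correlations, and optical superlattices give access to these without resolving single sites. Trotzky *et al.* prepared an array of dimers, counted nearest-neighbor singlets, and stretched the bonds to three sites with a parallel SWAP gate [1]. Bonds of 19 sites have since been reached [2], and ten-atom chains have been entangled under a microscope [3]. Most recently, Kiefer *et al.* used global exchange gates to program and measure the pair correlations of four-spin chains [4]. For longer chains, such circuits have been studied numerically as approximations to the Heisenberg groundstate [4,5]. To our knowledge, it has remained open which states they can reach and which correlations they can reveal.

Known universality theorems assume further resources. Exchange alone is universal if individual bonds can be switched [6]. Schemes with global control rely on single-spin fields or on a distinguished control particle [7–10]. The closest is that of Benjamin [7], which alternates between odd and even bonds but requires arbitrary two-spin operations and a control unit. Benjamin suggested that a more complex array might allow global control to be combined with exchange-only logic.

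In this paper, we show that the plain alternating chain already allows it. We first obtain exact control of all symmetry sectors except a few of nearly maximal spin. We then derive the optimal scaling of the number of pulses per gate. Finally, we extend the singlet counting of Ref. [1] from pairs of spins to any number of spins.

We consider $L=4\ell\ge 8$ sites between hard walls, each holding one spin-1/2 atom. Depending on the superlattice phase, superexchange generates one of the two Hamiltonians

$$
H_A=\sum_{x\ \mathrm{odd}}P_{x,x+1},\qquad H_B=\sum_{x\ \mathrm{even}}P_{x,x+1},\tag{1}
$$

where $P_{xy}=\tfrac12+2\,\mathbf S_x\cdot\mathbf S_y$ swaps two spins. A *pulse* is $e^{-i\theta H_A}$ or $e^{-i\theta H_B}$, and we ignore overall phases. Since $\theta$ matters only modulo $\pi$, every pulse can be inverted and the sign of the coupling is irrelevant. The only measured quantity is the total number $N$ of singlets in the $L/2$ double wells of $H_A$. The *dimer state* has a singlet in each of them.

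All pulses commute with spin rotations and with the mirror reflection $R:x\mapsto L+1-x$. We call operators with these two symmetries *invariant*. A site and its mirror image form a *rung*. The four sites

$$
\{x,\ L/2+1-x,\ L/2+x,\ L+1-x\},\qquad 1\le x\le \ell,
$$

form a *quartet* of two rungs. They are the sites that coincide when the chain is folded in half twice.

Let $\Lambda$ be a union of $j\ge2$ quartets, possibly the whole chain. A *sector* of $\Lambda$ consists of its states with given mirror parity, total spin $S$ and $S_z=S$. An invariant operator on $\Lambda$ is specified by one matrix per sector. We call a sector *regular* if it contains a state in which four of the rungs are singlets. The even sector with $S=0$ is always regular. For $j\ge4$, so is every sector with $S\le 2j-5$ (Appendix III). The irregular sectors of the whole chain therefore account for only $O(L^5)$ of its $2^L$ dimensions.

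**Result 1 (control).** *Choose a unitary of determinant one on each regular sector of $\Lambda$, and the identity on the other sectors. This operation, with all spins outside $\Lambda$ left untouched, is realized exactly by at most $C_jL$ pulses. The constant $C_j$ depends only on $j$.*

The dimer state is a total singlet of parity $(-1)^{L/2}=+1$. Taking $\Lambda$ to be the whole chain, we find that the states reachable from it are exactly the mirror-even singlets. They include the groundstate of the antiferromagnetic Heisenberg chain, which is a unique singlet and overlaps the dimer state by the Marshall sign rule [11]. The circuits of Refs. [4,5] thus become exact at a finite, length-dependent depth.

Some sectors have to be excluded from such a result. On states with one flipped spin, $H_A$ and $H_B$ act as two involutions up to constants. The states with $S=L/2-1$ therefore split into invariant subspaces of dimension at most two.

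To see how uniform pulses can act locally, we relabel the sites by $a\in\mathbb Z_L$, with $a=x/2$ for even $x$ and $a=(1-x)/2$ for odd $x$. We define

$$
M_t=\sum_{\{a,b\}:\ a+b=t,\ a\ne b}P_{ab},\qquad t\in\mathbb Z_L .\tag{2}
$$

Then $H_A=M_1$ and $H_B=M_0$. The mirror is $a\mapsto a+L/2$, and the quartets are the residue classes modulo $\ell$. Pulses with $\theta=\pi/2$ are parallel SWAPs, as used for transport in Refs. [1,2,7]. They act as $a\mapsto1-a$ and $a\mapsto-a$, so two of them shift all labels by one. Conjugation with a shift by $c$ turns $M_t$ into $M_{t+2c}$. As $|c|\le L/4$ suffices, every $e^{-i\theta M_t}$ costs at most $L+1$ pulses.

The four operators $M_{t+\nu\ell}$, $\nu=0,\dots,3$, all couple the same pairs of quartets. They divide the chain into independent *octets* and at most two quartets that are coupled to themselves. In Appendix II we show that a bounded number of these operations can cancel exactly on every octet while rotating the two singlet states of one chosen quartet. In Appendices III and IV we show that these rotations, conjugated by the octet dynamics, generate all operations of Result 1.

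The restrictions to regular sectors and to unit determinants disappear if four dimers are set aside. We use the two outermost and the two central double wells. They make up two quartets, and their dimer state $|d\rangle$ is an even singlet. A second even singlet $|d'\rangle$ has a triplet in each of the four double wells, coupled to spin zero with its mirror image.

**Result 2 (gates).** *Let the spare double wells be in $|d\rangle$. Any invariant unitary on a mirror-symmetric set of $n$ other spins is realized exactly by $O(L)$ pulses that restore $|d\rangle$. The prefactor depends only on $n$. Some gates with $n=4$ require $L/4-O(1)$ pulses.*

For the proof, let $\Lambda$ consist of the spare quartets and of the quartets meeting the $n$ spins. Let $\mathcal H$ be the Hilbert space of the latter. A sector that contains $\psi\otimes|d\rangle$ also contains $\psi$ times any other even singlet of the spare spins. It is therefore regular, and $\mathcal H\otimes|d\rangle$ fills only a proper subspace of it. Consequently, any isometry defined on $\mathcal H\otimes|d\rangle$ that respects the two symmetries can be completed to a unitary of determinant one in each such sector. Result 1 then applies, in particular to the desired gate.

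For the lower bound, start from the dimer state and apply $k$ pulses. Each pulse extends the support of an operator by at most one site in either direction. All double wells more than $k+2$ sites from the walls therefore have the same singlet probability. Now consider a SWAP between two adjacent dimers near $x=L/4$, together with its mirror image. It lowers their singlet probabilities to $1/4$ and leaves those of their neighbors at one. This requires $k\ge L/4-O(1)$, which completes the proof.

Any circuit of $G$ individually addressed exchange gates on $L/2-4$ spins can thus be run with $O(GL)$ global pulses, once in each half of the chain. With singlet preparation and readout, such circuits are universal for quantum computation [6]. The readout is supplied by our last result. To state it, we define the blocks $\rho_V$ of a state on $\Lambda$ by $\langle O\rangle=\sum_V\mathrm{tr}(\rho_VO_V)$, where $O$ is invariant and $V$ runs over the sectors.

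**Result 3 (detection).** *(a) Let $\Lambda$ also be a union of double wells, and let the chain be in an arbitrary state. The values of $\langle N\rangle$ after sequences of at most $C_jL$ pulses determine the traceless part of $\rho_V$ for every regular sector of $\Lambda$. In particular, any density matrix of the whole chain that is supported on the even singlets is determined completely.*

*(b) Let the spare double wells be in $|d\rangle$ and the other spins in an arbitrary state. For any invariant observable $O$ on $n$ of those spins with $\|O\|\le1$, there are two sequences of $O(L)$ pulses, with a prefactor depending only on $n$, such that*

$$
\langle N\rangle_+-\langle N\rangle_-=4\langle O\rangle .\tag{3}
$$

To prove (a), we apply $u\in\mathrm{SU}(V)$ in a single regular sector. The operators $u^\dagger Nu-N$ are traceless on $V$ and vanish on all other sectors. Their real span is stable under conjugation by $\mathrm{SU}(V)$. It is nonzero, because the singlet number in $\Lambda$ is not constant on $V$ (Appendix III). Since the adjoint representation is irreducible, the span contains every traceless Hermitian operator on $V$. For a state confined to $V$, normalization fixes the trace.

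To prove (b), we implement the isometry

$$
\psi\otimes|d\rangle\ \mapsto\ \sqrt{\tfrac{1+O}{2}}\,\psi\otimes|d\rangle+\sqrt{\tfrac{1-O}{2}}\,\psi\otimes|d'\rangle
$$

as in the proof of Result 2. The second sequence interchanges $|d\rangle$ and $|d'\rangle$ on the right-hand side. Both leave the other spins in the same reduced state, while the spare double wells hold $2(1\pm\langle O\rangle)$ singlets on average. This gives Eq. (3). Since $0\le N\le L/2$, an accuracy $\epsilon$ requires $O(L^2/\epsilon^2)$ copies of the chain. Equation (3) applies, for example, to the mirror-symmetrized dimer–dimer correlators and scalar chiralities at any distance.

These results concern the ideal model of Eq. (1), with a known length and without holes or noise. We have not evaluated the constants $C_j$, which may be large. For fixed $j$, finding the pulse angles is a matrix problem whose size does not depend on $L$. A generic state of the whole chain still needs exponentially many pulses, by parameter counting. Lengths not divisible by four remain open.

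In conclusion, two global superexchange pulses prepare every state that the symmetries of the dimer array allow, and the singlet fraction identifies each of them. Two is the minimal number of controls, since one Hamiltonian generates only commuting operations. With four spare dimers, gates and correlation measurements of any fixed order take a number of pulses linear in the chain length, regardless of the distance between the spins.

## Appendix I – Exchange operators in the rung basis

We use bond operators [12]. For a rung $r=(a,\bar a)$ with $\bar a=a+L/2$, let $\mathbf J_r=\mathbf S_a+\mathbf S_{\bar a}$ and $\mathbf D_r=\mathbf S_a-\mathbf S_{\bar a}$. The rung singlet is $|s\rangle$, with projector $s_r$. The Cartesian triplet states are $|\mu\rangle=D^\mu|s\rangle$. With $z^\mu=|\mu\rangle\langle s|$ we have $D^\mu=z^\mu+z^{\mu\dagger}$. For two rungs we define

$$
E_{rq}=\sum_\mu z_r^\mu z_q^\mu=|\delta_{rq}\rangle\langle ss|,\qquad T_{qr}=\sum_\mu z_q^\mu z_r^{\mu\dagger},
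$$

where $|\delta_{rq}\rangle=\sum_\mu|\mu\mu\rangle$. Thus $E_{rq}$ creates a pair of triplets, and $T_{qr}$ moves a triplet from $r$ to $q$. The total singlets of the two rungs form the space $\Sigma_{rq}$ spanned by $|ss\rangle$ and $|\delta_{rq}\rangle$.

The operator $\mathbf J_r\cdot\mathbf J_q$ vanishes unless both rungs are triplets. There it equals their transposition minus $|\delta_{rq}\rangle\langle\delta_{rq}|$, with eigenvalues $1,-1,-2$ for total spin $2,1,0$. Hence the three parts of

$$
\mathbf D_r\cdot\mathbf D_q=E_{rq}+E_{rq}^\dagger+(T_{rq}+T_{qr})\tag{4}
$$

are eigenoperators of $[\mathbf J_r\cdot\mathbf J_q,\,\cdot\,]$ with eigenvalues $-2$, $2$ and $0$. For $q=(b,\bar b)$, direct substitution gives

$$
\begin{aligned}
P_{ab}+P_{\bar a\bar b}&=1+\mathbf J_r\cdot\mathbf J_q+\mathbf D_r\cdot\mathbf D_q,\\
P_{a\bar b}+P_{\bar ab}&=1+\mathbf J_r\cdot\mathbf J_q-\mathbf D_r\cdot\mathbf D_q .
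\end{aligned}
$$

Fix $t$, write $m_\nu=M_{t+\nu\ell}$, and set

$$
X=\tfrac12(m_0+m_2),\quad Z=\tfrac12(m_0-m_2),\quad Y=\tfrac12(m_1+m_3),\quad Z'=\tfrac12(m_1-m_3).
$$

An octet consists of two different quartets $\{\beta+i\ell\}$ and $\{\gamma+k\ell\}$ with $\beta+\gamma=t$. On it, $m_\nu$ couples the spins with $i+k\equiv\nu \pmod 4$. Let rungs 1 and 2 be $i=(0,2)$ and $(1,3)$, and let rungs 3 and 4 be $k=(0,2)$ and $(1,3)$. Dropping additive constants, we obtain

$$
\begin{aligned}
X&=\mathbf J_1\cdot\mathbf J_3+\mathbf J_2\cdot\mathbf J_4, & Z&=\mathbf D_1\cdot\mathbf D_3-\mathbf D_2\cdot\mathbf D_4,\\
Y&=\mathbf J_1\cdot\mathbf J_4+\mathbf J_2\cdot\mathbf J_3, & Z'&=\mathbf D_1\cdot\mathbf D_4+\mathbf D_2\cdot\mathbf D_3 .
\end{aligned}\tag{5}
$$

We decompose $Z'$ under $[Y,\cdot\,]$ and $Z$ under $[X,\cdot\,]$ using Eq. (4). This shows that the complex Lie algebra of the octet contains

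$$
\begin{aligned}
e&=E_{14}+E_{23}, & h_Y&=T_{14}+T_{41}+T_{23}+T_{32},\\
f&=E_{13}-E_{24}, & h_X&=T_{13}+T_{31}-T_{24}-T_{42}.
\end{aligned}\tag{6}
$$

We write $|0\rangle$ for the octet state with four rung singlets.

For $t=2\alpha$, the quartet $Q=\{\alpha+i\ell\}$ is coupled to itself. In terms of its two rungs,

$$
X=1-s_1-s_2,\quad Z=s_1-s_2,\quad Y=1+\mathbf J_1\cdot\mathbf J_2,\quad Z'=\mathbf D_1\cdot\mathbf D_2 .\tag{7}
$$

If $\ell$ is even, there is one more such quartet, $Q'=Q+\ell/2$. On it the index $\nu$ is shifted by one, so that $Y=1-s_1-s_2$ and $Z'=s_1-s_2$. All remaining quartets belong to octets.

## Appendix II – Isolating a single quartet

We show that any SU(2) rotation of the singlet space $\Sigma$ of $Q$ takes $O(L)$ pulses. The rotation acts as the identity on $\Sigma^\perp$ and on all other spins.

Let $\mathfrak k$ be the complex Lie algebra generated by the four $m_\nu$ on the direct sum of the Hilbert spaces of $Q$, of $Q'$ and of one octet. It does not depend on $L$. It is closed under adjoints and hence reductive.

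Let $e\in\mathfrak k$ be the component of $Z'$ with $[Y,e]=-2e$. It acts as $E_{12}$ on $Q$, as zero on $Q'$, and as in Eq. (6) on the octet. Together with $e^\dagger$ it generates a copy of $\mathfrak{sl}_2$, whose spin we call the *pseudospin*.

The action on $\Sigma$, taken modulo multiples of the identity, maps $\mathfrak k$ onto $\mathfrak{sl}_2$. Therefore $\mathfrak k=\mathfrak s\oplus\mathfrak k_0$, where $\mathfrak k_0$ is the kernel and $\mathfrak s\simeq\mathfrak{sl}_2$ is an ideal commuting with it. The pseudospin algebra projects isomorphically onto $\mathfrak s$. By Eq. (7), $X+Y$ vanishes on $\Sigma$, so

$$
X+Y\in\mathfrak k_0 .\tag{8}
$$

We claim that $\mathfrak s$ acts only on $\Sigma$. Let $W$ be an irreducible subspace of one of the three Hilbert spaces on which $\mathfrak s$ acts nontrivially. It factorizes as $W=W_1\otimes W_0$, with $\mathfrak s$ acting irreducibly on $W_1$ and $\mathfrak k_0$ on $W_0$. The pseudospins of the two factors add, and that of $W_1$ is nonzero. Hence $e\ne0$ on $W$, which rules out $Q'$ and $\Sigma^\perp$.

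Suppose that $W$ lies in the octet. There the pseudospin is at most one. The value one occurs exactly once, in the multiplet containing $|0\rangle$. The value one half occurs on

$$
(\Sigma_{14}\otimes\Sigma_{23}^\perp)\oplus(\Sigma_{14}^\perp\otimes\Sigma_{23}),
$$

where the total spin is nonzero. We distinguish two cases.

*Case 1: $W$ contains pseudospin one.* Then $W$ is generated by $|0\rangle$. It consists of total singlets and so contains no pseudospin one half. The only possibilities for $W_1\otimes W_0$ are $1\otimes0$ and $\tfrac12\otimes\tfrac12$, so $\dim W\le4$. However, $W$ contains the five independent vectors

$$
|0\rangle,\quad e|0\rangle,\quad f|0\rangle,\quad e^2|0\rangle=2|\delta_{14}\delta_{23}\rangle,\quad f^2|0\rangle=-2|\delta_{13}\delta_{24}\rangle .
$$

This is a contradiction.

*Case 2: $W$ does not contain pseudospin one.* Then $W_1$ has pseudospin one half and $W_0$ has pseudospin zero. On $W$, the operator $e$ therefore coincides with its component in $\mathfrak s$. By Eq. (8) it commutes with $X+Y$, so $[X,e]=2e$ on $W$.

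A nonzero vector of $W$ with pseudospin projection $-\tfrac12$ has the form

$$
\psi=|ss\rangle_{14}|u\rangle_{23}+|v\rangle_{14}|ss\rangle_{23},
$$

with $u\perp\Sigma_{23}$ and $v\perp\Sigma_{14}$. Equation (5) gives $X\psi=0$, and thus $\chi=e\psi$ obeys $X\chi=2\chi$. The eigenvalue $2$ requires four triplets and symmetry under the transposition of rungs 1 and 3. So $u$ and $v$ are two-triplet states, and in Cartesian components

$$
\chi_{ijkl}=\delta_{il}u_{jk}+v_{il}\delta_{jk}=\chi_{kjil}.
$$

For three different indices $i,j,k$ this yields

$$
u_{jk}=\chi_{ijki}=\chi_{kjii}=0,\qquad v_{ik}=\chi_{ijjk}=\chi_{jjik}=0 .
$$

The matrices $u$ and $v$ are thus diagonal in every Cartesian frame, and hence multiples of $\delta$. Being orthogonal to $\delta$, they vanish. This contradicts $\psi\neq0$ and proves the claim.

We now use a standard fact of control theory [13]. Given finitely many anti-Hermitian matrices, every element of the connected Lie group that they generate is a finite product of their exponentials. On any compact Lie subgroup, the number of factors is bounded. Applied to the SU(2) subgroup belonging to $\mathfrak s$, this expresses each rotation of $\Sigma$ through a number of factors $e^{-i\theta m_\nu}$ that is bounded independently of $L$. The product is the identity on $Q'$ and on every octet. Each factor costs at most $L+1$ pulses.

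## Appendix III – Irreducibility of the regular sectors

Any two quartets of $\Lambda$ form an octet for a suitable $t$. Let $g$ be a product of the corresponding operators $e^{-i\theta m_\nu}$. The conjugates

$$
gE_{12}g^\dagger,\qquad gE_{34}g^\dagger\tag{9}
$$

act on this octet only, since $g$ cancels against $g^\dagger$ elsewhere. Let $\mathfrak l$ be the complex Lie algebra generated by these operators and their adjoints, for all octets in $\Lambda$. We show that the regular sectors are irreducible and pairwise inequivalent under $\mathfrak l$.

*Pair creation on any two rungs.* Let $\mathcal C$ be the associative algebra generated by the operators (9) of one octet and their adjoints. It is stable under commutation with the $m_\nu$, and hence with each operator $G$ of Eq. (6). If a projector $\Pi\in\mathcal C$ satisfies $\Pi G\Pi=0$, then

$$
G\Pi=[G,\Pi]\Pi\in\mathcal C,\qquad \Pi G=\Pi[\Pi,G]\in\mathcal C .\tag{10}
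$$

This applies to the projector $(E_{12}^\dagger E_{12}+E_{12}E_{12}^\dagger)/3$ onto $\Sigma_{12}$, because each $G$ changes the number of triplets on rungs 1 and 2 by one. Since $s_1s_2=E_{12}^\dagger E_{12}/3$, the algebra $\mathcal C$ contains

$$
\begin{aligned}
E_{12}^\dagger f&=s_1T_{32}-s_2T_{41}, & s_1s_2h_Y&=s_1T_{32}+s_2T_{41},\\
E_{12}^\dagger e&=s_2T_{31}+s_1T_{42}, & s_1s_2h_X&=s_2T_{31}-s_1T_{42}.
\end{aligned}
$$

The same calculation applies to rungs 3 and 4. Thus $s_kT_{qr}$ and its adjoint lie in $\mathcal C$ whenever $k,r$ form one quartet and $q$ belongs to the other.

With $w=s_1T_{32}$ we find $s_1s_3=s_1s_2-ww^\dagger+w^\dagger w\in\mathcal C$, and likewise $s_2s_4\in\mathcal C$. The projector $\Pi=s_1s_3(1-s_2s_4)$ satisfies $\Pi f\Pi=0$. Equation (10) therefore gives

$$
E_{13}=E_{13}(1-s_2s_4)+E_{13}s_2s_4=f\,\Pi+(s_4T_{32})E_{12}\in\mathcal C .
$$

We obtain $E_{24}$ in the same way, and $E_{14}$ and $E_{23}$ with $e$ in place of $f$. The associative algebra generated by $\mathfrak l$ hence contains

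$$
E_{rq},\qquad E_{rq}^\dagger,\qquad s_rs_q,\qquad s_kT_{qr}=E_{kr}^\dagger E_{kq}\tag{11}
$$

for all distinct rungs $k,q,r$ of $\Lambda$.

*States with the fewest triplets.* For a sector $V$, let $V^0$ be the subspace annihilated by all $E_{rq}^\dagger$. These operators lower the triplet number, so every nonzero $\mathfrak l$-invariant subspace of $V$ contains a nonzero vector of $V^0$. For each placement of $p$ triplets, the corresponding component of a vector in $V^0$ is a traceless tensor in $(\mathbb C^3)^{\otimes p}$.

By Weyl's theorem [14], the traceless tensors decompose under rotations and index permutations into the following parts, each occurring once:

- spin $p$, with the trivial representation of the permutation group;
- for $p\ge2$, spin $p-1$, with the irreducible standard representation of dimension $p-1$;
- for $p=3$, spin $0$, with the sign representation.

Each rung singlet is odd under $R$, and $\Lambda$ has $2j$ rungs, so the mirror parity is $(-1)^p$. Spin and parity therefore select a single value of $p$ and a single entry of this list. We have $p\in\{S,S+1\}$ for $S\ge1$ and $p\in\{0,3\}$ for $S=0$. This $p$ is the smallest triplet number in $V$. The sector is regular precisely if $2j-p\ge4$, which gives the ranges stated in the main text.

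*Irreducibility and inequivalence.* Let $V$ be regular. Within $V^0$, products of the $s_rs_q$ project onto each placement of the triplets. Since at least four rungs are singlets, the moves $s_kT_{qr}$ realize every relocation and every permutation of the triplets. These operators therefore act irreducibly on $V^0$, and every nonzero invariant subspace of $V$ contains all of $V^0$. The orthogonal complement of an invariant subspace is also invariant, so $V$ is irreducible.

An equivalence between two regular sectors intertwines the operators (11). It must then preserve $p$ and the representation of the permutation group. These fix spin and parity, so the two sectors coincide.

*The singlet number is not constant.* If $\Lambda$ is a union of double wells, it contains an octet for $t=1$, because at most one quartet is then coupled to itself. A regular sector contains a state with this octet in $|0\rangle$. On the octet, $H_A=m_0$ acts as $X+Z$ plus a constant and creates the component $f|0\rangle\neq0$. Terms acting on other spins cannot cancel it. This is the property used in Result 3(a).

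## Appendix IV – Proof of Result 1

The algebra $\mathfrak l$ is closed under adjoints and generated by copies of $\mathfrak{sl}_2$, so it is semisimple. Let $V$ be a regular sector and $\mathfrak l_V$ the image of $\mathfrak l$ on it.

*A three-level subalgebra.* On any octet, $[X,E_{34}]$ lies in the span of the conjugates $gE_{34}g^\dagger$. Since $E_{12}X=E_{34}X=0$, we have

$$
[[X,E_{34}],E_{12}]=XE_{34}E_{12}=|\phi\rangle\langle0|,\qquad
|\phi\rangle=2|\delta_{14}\delta_{23}\rangle-2|\delta_{13}\delta_{24}\rangle .\tag{12}
$$

As $E_{12}^\dagger|\phi\rangle=0$, a further commutator with $E_{12}^\dagger$ gives $|\phi\rangle\langle0|E_{12}^\dagger$. With their adjoints, these two operators generate $\mathfrak{sl}_3$ on the orthogonal even singlets $|0\rangle$, $E_{12}|0\rangle$ and $|\phi\rangle$. This $\mathfrak{sl}_3$ annihilates their orthogonal complement in the octet. It acts nontrivially on a sector exactly when that sector is regular.

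*The algebra $\mathfrak l_V$ is simple.* Otherwise, irreducibility gives a nontrivial factorization $V=V'\otimes V''$ in which every element acts as $x'\otimes1+1\otimes x''$, with traceless $x'$ and $x''$. Each generator (9) is nonzero on $V$ and squares to zero. The part of its square that is traceless in both factors is $2x'\otimes x''$. Each generator therefore acts on exactly one factor.

Its adjoint acts on the same factor, since the two do not commute. By continuity in $g$, the factor is the same for all conjugates of the operator $E$ of a given quartet. Any two quartets also share their factor, because the commutator (12) is nonzero on $V$. Thus all generators act on a single factor, which contradicts irreducibility.

*It equals $\mathfrak{sl}(V)$.* We use an argument from the theory of root-graded Lie algebras [15]. Under one of the subalgebras $\mathfrak{sl}_3$, we have $V=(\mathbb C^3\otimes V_1)\oplus V_2$, with $V_1\neq0$ and trivial action on $V_2$. The spaces of nonzero weight in $\mathfrak l_V$ have the form

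$$
|i\rangle\langle k|\otimes\mathcal A\quad(i\ne k),\qquad |i\rangle\otimes\mathcal B,\qquad \langle i|\otimes\mathcal B^\dagger,\tag{13}
$$

where $\mathcal A=\mathcal A^\dagger\subset\mathrm{End}(V_1)$ and $\mathcal B\subset\mathrm{Hom}(V_2,V_1)$. Neither space depends on the indices, which are permuted by conjugation in SU(3). For $a,a'\in\mathcal A$ and $b,b'\in\mathcal B$,

$$
\begin{aligned}
\big[\,|1\rangle\langle2|\otimes a,\ |2\rangle\langle3|\otimes a'\,\big]&=|1\rangle\langle3|\otimes aa',\\
\big[\,|1\rangle\langle2|\otimes a,\ |2\rangle\otimes b\,\big]&=|1\rangle\otimes ab,\\
\big[\,|1\rangle\otimes b,\ \langle2|\otimes b'^\dagger\,\big]&=|1\rangle\langle2|\otimes bb'^\dagger .
\end{aligned}
$$

Hence $\mathcal A\mathcal A\subset\mathcal A$, $\mathcal A\mathcal B\subset\mathcal B$ and $\mathcal B\mathcal B^\dagger\subset\mathcal A$. It follows that the spaces (13), together with the weight-zero spaces $|i\rangle\langle i|\otimes\mathcal A$ and $\mathcal B^\dagger\mathcal B$, span an associative algebra $\mathcal N$.

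The spaces of nonzero weight generate a nonzero ideal of $\mathfrak l_V$, and so all of it. Therefore $\mathfrak l_V\subset\mathcal N$. The algebra $\mathcal N$ is then irreducible and equals $\mathrm{End}(V)$ by Burnside's theorem. This means that (13) comprises every operator of nonzero weight on $V$. These operators generate a nonzero ideal of the simple algebra $\mathfrak{sl}(V)$, so $\mathfrak l_V=\mathfrak{sl}(V)$.

*The sectors are controlled independently.* Exactly one simple ideal $\mathfrak i_V$ of $\mathfrak l$ acts on $V$. If it acted on a second regular sector, that sector would be equivalent to $V$ or to its dual. Appendix III excludes the first possibility. The second is excluded because $\mathfrak{sl}_3$ acts on every regular sector through copies of $\mathbb C^3$ and of the trivial representation, and never through the dual of $\mathbb C^3$.

On an irregular sector, $\mathfrak{sl}_3$ acts as zero. So does the ideal that it generates, which includes $\mathfrak i_V$. We conclude that

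$$
\mathfrak l\ \supset\ \bigoplus_{V\ \mathrm{regular}}\mathfrak{sl}(V),\tag{14}
$$

where each summand vanishes on all other sectors.

*Number of pulses.* Finitely many of the operators (9), with their adjoints, generate $\mathfrak l$. Since Eq. (5) does not involve $L$, they can be chosen once for each $j$. The exponential of an anti-Hermitian combination of one generator and its adjoint is a quartet rotation conjugated by a fixed $g$. By Appendix II it costs $O(L)$ pulses. By Eq. (14) and Ref. [13], every element of the compact group $\prod_{V\,\mathrm{regular}}\mathrm{SU}(V)$ is a product of such exponentials, and their number is bounded in terms of $j$ alone. This proves Result 1.
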